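\documentclass[a4paper,10pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example*}{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\intaut}{int}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
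\newcommand{\RG}{\mathcal{R}(G)}

\begin{document}
\title{Semilinear automorphisms of reductive groups\\ via normalisers and cyclic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of T.\ Stulemeijer's theorems on the semilinear automorphisms of a connected reductive group $G$ over an arbitrary field. The comparison of $G$ with its scheme of based root datum, including the splitting theorem for quasi-split groups, is deduced from an elementary lemma on normalisers. For $G=\SL_n(D)$ over a local field $K$, we reprove the criterion for $\Aut(K)$ to lift to a group of semilinear automorphisms of $G$. In positive characteristic, the lift is given by a single formula on a cyclic algebra.
\end{abstract}

\tableofcontents

\section{Introduction}
By the work of A.\ Borel and J.\ Tits \cite{BT73}, the abstract automorphisms of $G(k)$ come, for a large class of isotropic simple $k$-groups $G$, from automorphisms of $G$ that are allowed to move the ground field. These are the \textbf{semilinear automorphisms} of $G$. They form a group $\Aut(G\to\Spec k)$, and recording the underlying automorphism of $k$ gives an exact sequence
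\begin{equation}\label{Eq:G}
1\to \Aut G\to \Aut(G\to\Spec k)\to \Aut_G(k)\to 1,
\end{equation}
where $\Aut G$ is the group of $k$-automorphisms and $\Aut_G(k)$ is by definition the image in $\Aut(k)$. In \cite{St19}, T.\ Stulemeijer computed $\Aut_G(k)$ and determined when \eqref{Eq:G} splits, both for quasi-split groups and for inner forms of $\SL_n$ over local fields. The purpose of this paper is to prove his results more simply. Theorems~\ref{Thm:1} to~\ref{Thm:5} below are the five numbered theorems of the introduction of \cite{St19}, with the same numbers and in the same generality.

Before stating them, we show on an example what our splittings look like.

\begin{example*}
Let $D$ be the quaternion division algebra over $K=\F_3(\!(T)\!)$. Then $M_2(D)$ is generated over $K$ by $\F_{81}$ and an element $u$, subject to $u^4=T^2$ and $uc=c^3u$ for $c\in\F_{81}$. Let $\alpha\in\Aut(K)$ fix $\F_{81}$ and multiply $u$ by the fourth root of $\alpha(T^2)/T^2$ that is congruent to $1$ modulo $T$. This is an action of $\Aut(K)$ on $M_2(D)$, and it splits \eqref{Eq:G} for $\SL_2(D)$.
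\end{example*}

The main theorem compares $G$ with its $k$-scheme of based root datum $\RG$. The latter is the based root datum of $G$ over a separable closure $k_s$, descended to $k$ by means of the Galois action (see Definition~\ref{Def:RG}). It has an exact sequence of its own:
\begin{equation}\label{Eq:R}
1\to \Aut \RG\to \Aut(\RG\to\Spec k)\to \Aut_{\RG}(k)\to 1.
\end{equation}

\begin{theorem}\label{Thm:1}
For every connected reductive group $G$ over a field $k$, there is an exact sequence
\[
1\to(\Ad G)(k)\to\Aut(G\to\Spec k)\xrightarrow{\ \pi_*\ }\Aut(\RG\to\Spec k)
\]
in which $\pi_*$ commutes with the projections to $\Aut(k)$. In particular, $\Aut_G(k)\leq\Aut_{\RG}(k)$. When $G$ is quasi-split, $\pi_*$ is surjective and has a homomorphic section, so that $\Aut_G(k)=\Aut_{\RG}(k)$.
\end{theorem}

The proof in \cite{St19} starts from an equivalence between three categories, adapted from \cite[Expos\'e~XXIV, Th\'eor\`eme~3.11]{SGA3}. It then uses a calculus of semilinear cocycles to show that $G\mapsto\RG$ commutes with base change. We need neither step. Semilinear automorphisms over $k$ form the normaliser of the Galois group among semilinear automorphisms over $k_s$, taken modulo the Galois group. Over $k_s$, the theorem is the classical isomorphism theorem for split groups, and the section is the stabiliser of a pinning. If $G$ is quasi-split, such a stabiliser contains the Galois group, so the section passes to normalisers.

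The same description identifies the obstructions to lifting when $G$ is not quasi-split.

\begin{theorem}\label{Thm:2}
For every connected reductive $k$-group $G$, there are coboundary maps $\partial$ for which the following sequences of pointed sets are exact:
\begin{gather*}
1\to(\Ad G)(k)\to\Aut(G\to\Spec k)\to\Aut(\RG\to\Spec k)\xrightarrow{\partial}H^1(k,(\Ad G)(k_s)),\\
1\to\Aut G\to\Aut(G\to\Spec k)\to\Aut(k)\xrightarrow{\partial}H^1(k,\Aut G_{k_s}).
\end{gather*}
\end{theorem}

As in \cite{St19}, the next result follows formally from Theorem~\ref{Thm:1}.

\begin{theorem}[Stulemeijer's bowtie theorem]\label{Thm:3}
For a quasi-split connected reductive $k$-group $G$, the sequence \eqref{Eq:G} splits exactly when \eqref{Eq:R} does.
\end{theorem}

The last section concerns a non-archimedean local field $K$, a central division $K$-algebra $D$ of degree $d$, and the algebraic $K$-group $G=\SL_n(D)$ with $n\geq1$. The following fact is derived in \cite{St19} from work of T.\ Hanke \cite{Ha07}.

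\begin{theorem}\label{Thm:4}
For $G=\SL_n(D)$ over a local field $K$, the group $\Aut_G(K)$ is all of $\Aut(K)$.
\end{theorem}

\begin{theorem}\label{Thm:5}
For $G=\SL_n(D)$ over a local field $K$, the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] The sequence \eqref{Eq:G} splits.
\item[\textup{(b)}] Whenever $K$ is a finite Galois extension of a subfield $K'$, the integer $\gcd(nd,[K:K'])$ divides $n$.
\end{enumerate}
If $K=\F_q(\!(T)\!)$ with $q=p^i$ and $p$ prime, they are also equivalent to:
\begin{enumerate}
\item[\textup{(c)}] $p$ does not divide $d$, and $\gcd(nd,i(q-1))$ divides $n$.
\end{enumerate}
\end{theorem}

The substantial point here is the existence of a section in characteristic $p$. In \cite{St19}, the group $\Aut(K)$ is cut into five factors, a section is constructed on each of them, and ten families of relations are verified in order to glue these sections. We do not decompose $\Aut(K)$. We choose instead a presentation of the algebra on which the whole group visibly acts, as in the example above (see Proposition~\ref{Prop:action}).

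\section*{Acknowledgements}
All five statements are taken from \cite{St19}, which contains the only other proofs known to us. Several ingredients also come from there. Lemma~\ref{Lem:normaliser}, which mirrors a standard fact about Galois coverings, appears in cocycle form in \cite[Section~4]{St19}, after Theorem~\ref{Thm:1} has been proved. Taking roots of principal units is the device used in \cite[Section~6]{St19} for the wild part of $\Aut(K)$. The use of descent for the necessity in Theorem~\ref{Thm:5}, and for the sufficiency in characteristic $0$, follows the same section.

The action on the based root datum of automorphisms that are semilinear over a Galois group is described by M.\ Borovoi, B.\ Kunyavski\u\i, N.\ Lemire and Z.\ Reichstein in \cite[Section~3.2]{BKLR12}. Lifting automorphisms with a Galois-stable pinning goes back to \cite[Expos\'e~XXIV, Section~3]{SGA3}; see also \cite[Section~3]{AL17}. The dictionary between complements and cocycles used in Section~\ref{Sec:cohomology} is classical.

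\section{Semilinear automorphisms and normalisers}
Fix a field $k$ and a separable closure $k_s$, and put $\Gamma=\Gal(k_s/k)$. Sections of group homomorphisms are always required to be homomorphisms.

Let $R=(M,M^*,\Phi,\Phi^*,\Delta)$ be a reduced based root datum. Replacing each of these five sets $E$ by $\coprod_E\Spec k_s$ gives a family of $k_s$-schemes $R_{k_s}$. Its structure maps are the additions, the pairing, the inclusions and the bijection between roots and coroots. A \textbf{$k$-scheme of based root datum} is a $k$-form of some $R_{k_s}$. Its constituents are \'etale over $k$.

\begin{definition}
Let $X$ be an affine $k$-group scheme or a $k$-scheme of based root datum. A \textbf{semilinear automorphism} of $X$ with \textbf{underlying automorphism} $\alpha\in\Aut(k)$ is an automorphism of the scheme (or family of schemes) $X$ that covers $\Spec\alpha^{-1}$ and respects the structure maps. Equivalently, it is a $k$-isomorphism ${}^\alpha X\to X$, where ${}^\alpha X$ is the base change along $\alpha$. These automorphisms form a group $\Aut(X\to\Spec k)$, and the underlying automorphism defines a homomorphism to $\Aut(k)$, with kernel $\Aut X$ and image $\Aut_X(k)$.
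\end{definition}

We abbreviate $\Aut(X_{k_s}\to\Spec k_s)$ to $S(X)$. We regard $\Gamma$ as a subgroup of $S(X)$ by means of $\gamma\mapsto\id_X\times\Spec\gamma^{-1}$, and we write $N_{S(X)}(\Gamma)$ for its normaliser.

\begin{lemma}\label{Lem:normaliser}
There is a canonical isomorphism $N_{S(X)}(\Gamma)/\Gamma\cong\Aut(X\to\Spec k)$. On underlying automorphisms, it is the restriction from $k_s$ to $k$.
\end{lemma}
\begin{proof}
Let $s\in S(X)$ normalise $\Gamma$. Its underlying automorphism preserves $k_s^\Gamma=k$. If $X=\Spec A$, then $s$ also preserves $(A\otimes_kk_s)^\Gamma=A$, and so induces an automorphism of the scheme $X$. For an \'etale scheme $\coprod_j\Spec l_j$ with $l_j$ fields, the pieces $\Spec(l_j\otimes_kk_s)$ are the $\Gamma$-orbits, so $s$ permutes them and the same argument applies. The induced automorphism respects the structure maps, because this can be tested over $k_s$. We obtain a homomorphism $N_{S(X)}(\Gamma)\to\Aut(X\to\Spec k)$.

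Let $f\in\Aut(X\to\Spec k)$ have underlying automorphism $\alpha$. By the universal property of $X\times_{\Spec k}\Spec k_s$, the elements of $S(X)$ lying above $f$ are the maps $f\times\Spec\beta^{-1}$, where $\beta\in\Aut(k_s)$ extends $\alpha$. Such $\beta$ exist, normalise $\Gamma$, and form one coset of $\Gamma$. The homomorphism is therefore surjective with kernel $\Gamma$.
\end{proof}

The second lemma holds for an arbitrary group $\Gamma$.

\begin{lemma}\label{Lem:groups}
Let $\pi\colon S\to Q$ be a surjective homomorphism with kernel $I$, and let $\Gamma\leq S$ satisfy $\Gamma\cap I=1$. Write $I^\Gamma$ for the centraliser of $\Gamma$ in $I$. Then the sequence
\[
1\to I^\Gamma\to N_S(\Gamma)/\Gamma\xrightarrow{\ \pi_*\ }N_Q(\pi\Gamma)/\pi\Gamma
\]
is exact. If $\Gamma$ lies in a complement $C$ of $I$ in $S$, then $\pi_*$ has a section.
\end{lemma}
\begin{proof}
Since $\pi^{-1}(\pi\Gamma)=I\rtimes\Gamma$, each class in the kernel of $\pi_*$ has a unique representative $g\in I$. Such a $g$ normalises $\Gamma$ only if $[g,\Gamma]\subseteq I\cap\Gamma=1$, which proves exactness. For the last claim, $\pi$ restricts to an isomorphism $C\to Q$ taking $\Gamma$ to $\pi\Gamma$. Hence $\pi_*$ maps the subgroup $N_C(\Gamma)/\Gamma$ isomorphically onto $N_Q(\pi\Gamma)/\pi\Gamma$.
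\end{proof}

\section{Pinnings and the scheme of based root datum}
Let $H$ be a connected reductive $k_s$-group; it is automatically split. A \textbf{pinning} of $H$ consists of a maximal torus $T$, a Borel subgroup $B\supseteq T$, and one non-zero vector $X_a$ in each simple root space. A pinning determines a based root datum. We use two classical facts about split groups (see \cite[Expos\'e~XXIII, Th\'eor\`eme~4.1, and Expos\'e~XXIV, Section~1]{SGA3}).

\begin{theorem}[Chevalley, Demazure]\label{Thm:Chevalley}
\leavevmode
\begin{enumerate}
\item The group $(\Ad H)(k_s)$ acts simply transitively on the pinnings of $H$.
\item Given two pinned connected reductive $k_s$-groups, every isomorphism between their based root data is induced by a unique isomorphism of pinned groups.
\end{enumerate}
\end{theorem}

Now let $G$ be a connected reductive $k$-group and put $S=S(G)$. By transport of structure, $S$ acts on the pinnings of $G_{k_s}$. Choose a pinning $e$, with torus $T$ and based root datum $R$.

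\begin{proposition}\label{Prop:closed}
There is an exact sequence
\[
1\to(\Ad G)(k_s)\to S\xrightarrow{\ \pi\ }\Aut R\times\Aut(k_s)\to1,
\]
where the second component of $\pi$ is the underlying automorphism. The stabiliser in $S$ of any pinning is a complement of $(\Ad G)(k_s)$.
\end{proposition}
\begin{proof}
The subgroup $(\Ad G)(k_s)$ is normal in $S$, since $s\intaut(g)s^{-1}=\intaut(s(g))$. It acts simply transitively on pinnings, so the stabiliser of any pinning is a complement.

It remains to identify the stabiliser $S_e$. It acts on the characters of $T$, which are the group-like elements of $k_s[T]$, and it preserves the based root datum. This gives a homomorphism $S_e\to\Aut R\times\Aut(k_s)$. The elements of $S_e$ with underlying automorphism $\beta$ are the isomorphisms of pinned groups ${}^\beta(G_{k_s},e)\to(G_{k_s},e)$. Both sides have based root datum $R$, so by Theorem~\ref{Thm:Chevalley}(2) exactly one of these isomorphisms induces a given element of $\Aut R$. Thus $S_e\cong\Aut R\times\Aut(k_s)$, and we take for $\pi$ the projection of $S$ onto $S_e$ followed by this isomorphism.
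\end{proof}

An automorphism of $\coprod_E\Spec k_s$ covering a given automorphism of $k_s$ amounts to a permutation of $E$. The target of $\pi$ is therefore
\[
\Aut R\times\Aut(k_s)=\Aut(R_{k_s}\to\Spec k_s).
\]
On $\Gamma$, the first component of $\pi$ is the usual $*$-action on $R$. It is continuous, because $e$ and the characters of $T$ are defined over a finite extension of $k$. As discrete $\Gamma$-sets correspond to \'etale $k$-schemes, the following makes sense.

\begin{definition}\label{Def:RG}
The scheme of based root datum $\RG$ is the $k$-form of $R_{k_s}$ for which $\gamma\in\Gamma$ acts on $R_{k_s}$ as $\pi(\gamma)$.
\end{definition}

\begin{remark}
This is the object used in \cite{St19}. There, $G$ is written as the twist of a split $k$-group $G_0$ by a cocycle $c$, and $R$ is twisted by the image $\tilde c$ of $c$ in $\Aut R$. To compare, let $e$ come from a pinning of $G_0$ over $k$. In $S$ we have $\gamma=c_\gamma\gamma_0$, where $\gamma_0$ is the Galois action attached to $G_0$. Since $\gamma_0$ fixes $e$ and all characters of $T$, we get $\pi(\gamma)=(\tilde c_\gamma,\gamma)$.
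\end{remark}

\begin{proof}[Proof of Theorem~\ref{Thm:1}]
Apply Lemma~\ref{Lem:groups} to $\pi\colon S(G)\to S(\RG)$. Its kernel $I=(\Ad G)(k_s)$ consists of $k_s$-automorphisms, so $\Gamma\cap I=1$. Conjugation by $\Gamma$ is the Galois action on $I$, so $I^\Gamma=(\Ad G)(k)$. By Lemma~\ref{Lem:normaliser}, the two normaliser quotients are $\Aut(G\to\Spec k)$ and $\Aut(\RG\to\Spec k)$. This gives the exact sequence, and $\pi_*$ preserves underlying automorphisms because $\pi$ does.

Suppose that $G$ has a Borel subgroup $B$ over $k$, and choose a maximal torus of $B$ defined over $k$ \cite[Theorem~18.2]{Bo91}. Then $\Gamma$ permutes the corresponding simple root spaces $\mathfrak g_a\subseteq\Lie(G)\otimes_kk_s$. Pick one simple root $a$ in each orbit. By Galois descent for subspaces, $\mathfrak g_a$ contains a vector $X_a\neq0$ fixed by the stabiliser of $a$. Setting $X_{\gamma a}=\gamma X_a$ then defines a pinning fixed by $\Gamma$. Its stabiliser is a complement of $I$ containing $\Gamma$, so $\pi_*$ has a section by Lemma~\ref{Lem:groups}.
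\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:3}]
Let $\iota$ be a section of $\pi_*$. Both $\pi_*$ and $\iota$ preserve underlying automorphisms, and $\Aut_G(k)=\Aut_{\RG}(k)$. Composing with $\pi_*$ thus turns a section of \eqref{Eq:G} into one of \eqref{Eq:R}, and composing with $\iota$ does the reverse.
\end{proof}

\section{Complements and Galois cohomology}\label{Sec:cohomology}
In the setting of Lemma~\ref{Lem:groups}, a lift of an element of $N_Q(\pi\Gamma)$ need not normalise $\Gamma$. It does carry $\Gamma$ to another complement of $I$ in $I\rtimes\Gamma$, and such a complement is the graph of a cocycle.

\begin{proof}[Proof of Theorem~\ref{Thm:2}]
We treat both sequences together. Let $\pi\colon S\to Q$ be either the surjection of Proposition~\ref{Prop:closed} or its second component $S\to\Aut(k_s)$. The kernel $I$ is respectively $(\Ad G)(k_s)$ or $\Aut G_{k_s}$. By Lemma~\ref{Lem:normaliser}, applied to $\RG$ or to the trivial group, $N_Q(\pi\Gamma)/\pi\Gamma$ is respectively $\Aut(\RG\to\Spec k)$ or $\Aut(k)$. We only have to define $\partial$ on this group and to prove exactness there.

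Let $s\in S$ lift a class $x\in N_Q(\pi\Gamma)/\pi\Gamma$. Since $\pi$ maps $s^{-1}\Gamma s$ isomorphically onto $\pi\Gamma$, there are unique elements $z_\gamma\in I$ such that
\[
s^{-1}\Gamma s=\{z_\gamma\gamma\mid\gamma\in\Gamma\}.
\]
The map $\gamma\mapsto z_\gamma\gamma$ is a homomorphism, which means that $z$ is a cocycle. To see that it is continuous, apply $s^{-1}$ to a finite set of generators of $k[G]$. We get generators of the $k_s$-algebra $k_s[G]$ that are fixed by all $z_\gamma\gamma$. They are also fixed by an open subgroup of $\Gamma$, and $z_\gamma=1$ on that subgroup.

The other lifts of $x$ are the elements $\delta sg$ with $\delta\in\Gamma$ and $g\in I$. The cocycle attached to $\delta sg$ is $\gamma\mapsto g^{-1}z_\gamma\,(\gamma g\gamma^{-1})$. So the cocycles attached to lifts of $x$ form exactly one class $\partial(x)\in H^1(k,I)$. This class is trivial if and only if some lift of $x$ normalises $\Gamma$, that is, if and only if $x$ comes from $N_S(\Gamma)/\Gamma=\Aut(G\to\Spec k)$.
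\end{proof}

\section{The group \texorpdfstring{$\SL_n(D)$}{SLn(D)} over a local field}
In this section $K$ is a non-archimedean local field, $D$ is a central division $K$-algebra of degree $d$, $A=M_n(D)$ and $G=\SL_1(A)=\SL_n(D)$. The Hasse invariant of $A$ is $r/d$ with $\gcd(r,d)=1$. The standard facts that we need are stated in Appendix~\ref{App}, which also defines the cyclic algebra $C_K(N,a)$, of degree $N$ and invariant $v(a)/N$.

\subsection{Extending automorphisms of the centre}
A ring automorphism of $A$ inducing $\alpha$ on $K$ is the same as a $K$-algebra isomorphism ${}^\alpha A\to A$. The formation of $\SL_1$ is functorial for isomorphisms and commutes with base change. We therefore have a homomorphism
\begin{equation}\label{Eq:ring}
\Aut_{\mathrm{ring}}(A)\to\Aut(G\to\Spec K)
\end{equation}
that commutes with the projections to $\Aut(K)$.

\begin{proof}[Proof of Theorem~\ref{Thm:4}]
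Write $A=C_K(N,a)$ and let $q$ be the order of the residue field. The unramified extension $K_N$ is the splitting field of $X^{q^N-1}-1$, so any $\alpha\in\Aut(K)$ extends to some $\beta\in\Aut(K_N)$. The Frobenius is the $K$-automorphism that raises the roots of this polynomial to the power $q$, so it commutes with $\beta$. Hence $\beta$ and $u\mapsto u$ define a ring isomorphism $A\to C_K(N,\alpha(a))$ extending $\alpha$. As $v(\alpha(a))=v(a)$ by Lemma~\ref{Lem:valuation}, the target is $K$-isomorphic to $A$. Now apply \eqref{Eq:ring}.
\end{proof}

\subsection{Necessary condition for splitting}
The divisibility in Theorem~\ref{Thm:5} expresses that a linear congruence has a solution.

\begin{lemma}\label{Lem:congruence}
Let $\nu,m\geq1$. There exists $j\in\Z$ with $\frac{mj}{\nu d}=\frac rd$ in $\Q/\Z$ if and only if $\gcd(\nu d,m)$ divides $\nu$.
\end{lemma}
\begin{proof}
The congruence $mj\equiv\nu r\pmod{\nu d}$ is solvable if and only if $\gcd(\nu d,m)$ divides $\nu r$. This is the same as dividing $\gcd(\nu r,\nu d)=\nu$.
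\end{proof}

\begin{proposition}\label{Prop:necessary}
If \eqref{Eq:G} splits and $K/K'$ is Galois of finite degree $m$, then $\gcd(nd,m)$ divides $n$.
\end{proposition}
\begin{proof}
We may assume $d>1$. By Theorem~\ref{Thm:4}, a section restricts to a semilinear action of $\Gal(K/K')$ on the Hopf algebra $K[G]$. By Galois descent, the invariants define a group $G'$ over the local field $K'$ with $G'_K\cong G$. We apply Theorem~\ref{Thm:typeA} to $G'$.

Suppose that $G'=\SU(B,\tau)$, where the centre $L$ of $B$ is a quadratic field extension of $K'$. Then $\inv_L[B]=\inv_{K'}\cor_{L/K'}[B]=0$, so $G'_L$ is split. But $L$ embeds in $K$ over $K'$, because $G'_K\cong\SL_1(A)$. Thus $G$ is split, contrary to $d>1$.

Hence $G'=\SL_1(B)$ with $B$ central simple of degree $nd$ over $K'$. After replacing $B$ by its opposite if necessary, $B\otimes_{K'}K\cong A$. Writing $\inv_{K'}[B]=\frac j{nd}$, we get $\frac{mj}{nd}=\frac rd$ in $\Q/\Z$, and Lemma~\ref{Lem:congruence} applies.
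\end{proof}

In characteristic $p$, we shall test this condition on two kinds of subfields. The second assertion below is a very weak form of a theorem of R.\ Camina \cite{Ca97}.

\begin{lemma}\label{Lem:subfields}
Let $K=\F_q(\!(T)\!)$ with $q=p^i$.
\begin{enumerate}
\item $K$ is Galois of degree $i(q-1)$ over $K_0=\F_p(\!(t)\!)$, where $t=T^{q-1}$.
\item For every $a\geq1$, $K$ is Galois of degree $p^a$ over some subfield.
\end{enumerate}
\end{lemma}
\begin{proof}
The field $K$ is the splitting field of the separable polynomial $X^{q-1}-t$ over $K_0$. The residue degree is $i$ and the ramification index is $q-1$, which proves (1).

For (2), let $V$ be the $\F_p$-span of $a$ distinct negative powers of $T$ with exponents prime to $p$. If $f\in V$ is non-zero, a root of $Y^p-Y-f$ has valuation $v(f)/p\notin\Z$. By Artin--Schreier theory, these roots generate a Galois extension $L/K$ with group $(\Z/p\Z)^a$, all of whose subextensions of degree $p$ are ramified. So $L$ has residue field $\F_q$, and there is a field isomorphism $L\to K$. The image of $K$ under it is the required subfield.
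\end{proof}

\subsection{Sufficient condition for splitting}
By \eqref{Eq:ring}, it is enough to extend the action of $\Aut(K)$ on $K$ to an action on the ring $A$. In characteristic $p$, this rests on the following construction.

\begin{proposition}\label{Prop:action}
Let $K$, $K_0$ and $t$ be as in Lemma~\ref{Lem:subfields}. Let $j\in\Z$ and let $N\geq1$ be prime to $p$. The action of $\Aut(K)$ on $K$ extends to an action by ring automorphisms on $B=C_{K_0}(N,t^j)\otimes_{K_0}K$.
\end{proposition}
\begin{proof}
The unramified extension of $K_0$ of degree $N$ is $\F_{p^N}\otimes_{\F_p}K_0$. Put $E=\F_{p^N}\otimes_{\F_p}K$ and define $\sigma\in\Aut(E)$ by $\sigma(c\otimes\lambda)=c^p\otimes\lambda$. Then $B$ is generated by $E$ and $u$, with defining relations
\[
uy=\sigma(y)u\quad(y\in E),\qquad u^N=t^j.
\]
Let $U=1+T\F_q[\![T]\!]$. By Lemma~\ref{Lem:valuation}, every $\alpha\in\Aut(K)$ preserves $U$, and $\alpha(T)/T$ is a unit. It follows that $\alpha(t)/t=(\alpha(T)/T)^{q-1}$ lies in $U$. By Hensel's lemma, raising to the power $N$ is a bijection of $U$. So there is a unique $x_\alpha\in U$ with $x_\alpha^N=\alpha(t^j)/t^j$, and uniqueness gives $x_{\alpha\beta}=\alpha(x_\beta)x_\alpha$. Define
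\[
\phi_\alpha|_E=\id\otimes\alpha,\qquad\phi_\alpha(u)=x_\alpha u.
\]
The first relation is preserved because $\id\otimes\alpha$ commutes with $\sigma$ and $x_\alpha$ is central. The second is preserved because $(x_\alpha u)^N=x_\alpha^Nt^j=\alpha(t^j)$. Thus $\phi_\alpha$ is a ring endomorphism of $B$ extending $\alpha$. Finally,
\[
\phi_\alpha\phi_\beta(u)=\alpha(x_\beta)x_\alpha u=\phi_{\alpha\beta}(u),
\]
so $\phi_\alpha\phi_\beta=\phi_{\alpha\beta}$. Since $\phi_{\id}=\id$, this is an action by automorphisms.
\end{proof}

\begin{remark}
Two choices make a decomposition of $\Aut(K)$ unnecessary. First, $E$ is a tensor product over the prime field. It need not be a field, but $\Aut(K)$ acts on it canonically. Second, the class of $t$ in $K^\times/U$ is fixed by all of $\Aut(K)$, which is in general false for the class of $T$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{Thm:5}]
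Proposition~\ref{Prop:necessary} shows that (a) implies (b).

Let $K$ have characteristic $0$ and assume (b). The group $\Aut(K)$ is finite by Lemma~\ref{Lem:valuation}, so $K$ is finite Galois over its fixed field $K'$. Take $j$ as in Lemma~\ref{Lem:congruence}, with $\nu=n$ and $m=[K:K']$. Let $B$ be a central simple $K'$-algebra of degree $nd$ and invariant $\frac j{nd}$. Comparing degrees and invariants gives $A\cong B\otimes_{K'}K$. The group $\Aut(K)$ acts through the second factor, which proves (a).

Now let $K=\F_q(\!(T)\!)$, and put $m=i(q-1)$. If (b) holds, Lemma~\ref{Lem:subfields} shows that $\gcd(nd,m)$ divides $n$, and that $\gcd(nd,p^a)$ divides $n$ for all $a$. The latter forces $p\nmid d$. So (b) implies (c).

Finally, assume (c). Write $n=p^b\nu$ with $p\nmid\nu$, and put $N=\nu d$, which is prime to $p$. The integer $\gcd(N,m)$ divides $n$ and is prime to $p$, so it divides $\nu$. By Lemma~\ref{Lem:congruence}, there is $j\in\Z$ with $\frac{mj}N=\frac rd$ in $\Q/\Z$. Since $[K:K_0]=m$, the algebra $B$ of Proposition~\ref{Prop:action} has degree $\nu d$ and invariant $\frac rd$. Hence $A\cong M_{p^b}(B)$, on which $\Aut(K)$ acts entry by entry. This proves (a).
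\end{proof}

\appendix
\section{Classical facts on local fields and forms of \texorpdfstring{$\SL_N$}{SLN}}\label{App}
Let $K$ be a non-archimedean local field, with normalised valuation $v$ and residue field of order $q$ and characteristic $p$.

\begin{lemma}\label{Lem:valuation}
Every automorphism of $K$ preserves $v$. The fixed field of a finite group of automorphisms of $K$ is a local field. In characteristic $0$, the group $\Aut(K)$ is finite.
\end{lemma}
\begin{proof}
By Hensel's lemma, the units are exactly the non-zero elements that are $m$-th powers for all $m$ prime to $q(q-1)$. They generate the valuation ring, which is therefore preserved. So automorphisms preserve $v$ and are continuous. The fixed field of a finite group is then closed, and it is not discrete since it contains the norm of a uniformiser. In characteristic $0$, continuity shows that automorphisms fix $\Q_p$, over which $K$ is finite.
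\end{proof}

Let $K_N$ be the unramified extension of $K$ of degree $N$, with Frobenius $\sigma$. For $a\in K^\times$, we denote by $C_K(N,a)$ the $K$-algebra generated by $K_N$ and a symbol $u$, subject to $u^N=a$ and $uy=\sigma(y)u$ for $y\in K_N$. It is central simple of degree $N$. Recall that a central simple algebra is determined up to isomorphism by its degree and its Brauer class.

\begin{theorem}[{\cite[Chapter~17]{Pi82}, \cite[Chapters~XI and~XIII]{Se79}}]
The Hasse invariant is an isomorphism $\inv_K\colon\Br(K)\to\Q/\Z$ sending the class of $C_K(N,a)$ to $v(a)/N$. A central division algebra of degree $d$ has an invariant of order $d$. For a finite separable extension $L/K$,
\[
\inv_L\circ\res_{L/K}=[L:K]\inv_K\qquad\text{and}\qquad\inv_K\circ\cor_{L/K}=\inv_L.
\]
\end{theorem}

The last statement is needed only for Proposition~\ref{Prop:necessary}.

\begin{theorem}[{\cite[Theorem~3.1, Theorem~26.9 and Remark~26.11]{KMRT98}}]\label{Thm:typeA}
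Let $F$ be a field and let $N\geq2$. Every $F$-form of $\SL_N$ is of one of the following two kinds.
\begin{enumerate}
\item A group $\SL_1(B)$, with $B$ central simple of degree $N$ over $F$. The group determines $B$ up to isomorphism and passage to the opposite algebra.
\item A group $\SU(B,\tau)$, with $B$ central simple of degree $N\geq3$ over a separable quadratic field extension $L/F$, and $\tau$ a unitary involution fixing $F$. In this case $\cor_{L/F}[B]=0$ and $\SU(B,\tau)_L\cong\SL_1(B)$. The group becomes of the first kind over an extension $F'/F$ only if $L$ embeds in $F'$ over $F$.
\end{enumerate}
\end{theorem}

\end{document}
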